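# A Plancherel theorem for the Baker–Akhiezer transform and singular quasi-periodic finite-gap operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinevich and Novikov showed that real singular periodic finite-gap Schrödinger operators are symmetric in an indefinite inner product preserved by the Baker–Akhiezer Fourier transform. We construct the completed spaces and prove that the transform is an isomorphism between them. This holds for every compact Riemann surface and every divisor class, with no assumption of periodicity, genericity or smoothness of the spectral contour. For real data the operators are self-adjoint in a Krein space, and the density of negative squares is a period of the quasimomentum.

## 1. Previous results and what is new

The main theorem of [GN1] treats real periodic finite-gap Schrödinger operators with real poles. It says that they are symmetric in an indefinite inner product and are diagonalized isometrically by the Baker–Akhiezer transform on a canonical contour. That paper explicitly leaves open the quasi-periodic case, critical contours, and the exact completion of the spaces.

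The strongest related results known to me are these (see also the survey [GN4]).

- [GN2] proves expansion theorems for smooth functions with prescribed singularities, for periodic finite-gap Schrödinger operators and singular solitons. The periodic whole-line theorem assumes a noncritical contour. The case without real poles goes back to Krichever [K2].
- [GN3] defines the indefinite product for arbitrary curves. Its description of the spectrum, and its spectral count of negative squares in the periodic case, assume completeness of the Baker–Akhiezer functions.
- [BG] determines the spectrum in $L^2(\mathbb R)$ for bounded complex quasi-periodic finite-gap potentials.
- For periodic potentials without real poles, [GT] characterizes spectral operators of scalar type, and [V] gives expansions in the presence of spectral singularities.

We settle the three questions left open in [GN1], for all smooth curves and for rank-one operators of any order.

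1. Theorem 1 is a Plancherel theorem between explicit Hilbert spaces, critical contours included.
2. Theorem 2 identifies the closed operators and their spectra, and decides exactly when they are similar to normal operators.
3. Theorem 3 upgrades symmetry to self-adjointness in a Krein space.
4. Theorem 4 counts the negative squares on every interval, with bounded error.

The main difficulty without periodicity is that poles may come arbitrarily close to each other and to the real line. We use a norm of Gabor (wave packet) type that is insensitive to such collisions. Singular curves and infinite genus are not treated.

## 2. Definitions and results

### Spectral data

Let $\Gamma$ be a compact Riemann surface of genus $g$, with a point $P$ and a local parameter $1/k$ at $P$. Let $p=k+O(1/k)$ be the abelian integral with real periods and no other pole. Then $\operatorname{Im}p$ is single-valued. We replace $k$ by $p$ near $P$, which changes none of the asymptotic conditions below. The *canonical contour* is
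$$\kappa=\{z\ne P:\operatorname{Im}p(z)=0\},$$
oriented by $dp>0$. A *critical point* is a zero of $dp$ on $\kappa$.

For any open disc $O\subset\Gamma$, the divisors $\sum_{j\le g}(z_j-z_j')$ with points in $O$ cover a neighbourhood of zero in the Jacobian. The Jacobian is compact and connected, so:

**(J)** There is $d$ such that every divisor class of degree zero contains a divisor $\sum_{j\le d}(z_j-z_j')$ with all points in $O$.

Fix any divisor class of degree $g$. By (J) it has a representative $D$, not necessarily effective, whose support misses $\kappa\cup\{P\}$. Another representative, such as $gP$ in [GN1], changes the eigenfunctions only by a factor independent of $x$. Fix $R$ such that $\{|k|\ge R\}$ is a coordinate disc missing $\operatorname{supp}D$.

We use the following standard facts [K1, F, GO, GN1]. For $x$ outside a discrete set $Z\subset\mathbb C$ there exist unique objects, meromorphic away from $P$:

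- a function $\Psi(x,z)$ with divisor $\ge-D$, equal to $e^{ikx}(1+O(1/k))$ at $P$;
- a 1-form $\Phi(x,w)$ with divisor $\ge D$, equal to $e^{-ikx}(1+O(1/k))\,dk$ at $P$;
- the Grinevich–Orlov kernel $\omega(x,z,w)$, equal to $dw/(w-z)$ plus regular terms near the diagonal. In $z$ it is a function with divisor $\ge-D-w$, equal to $e^{ikx}O(1/k)$ at $P$. In $w$ it is a form with divisor $\ge D-z$, equal to $e^{-ikx}O(1/k)\,dk$ at $P$.

They satisfy
$$\partial_x\omega(x,z,w)=-i\,\Psi(x,z)\Phi(x,w).\tag{1}$$

Let $\theta$ be the Riemann theta function, with period matrix $B$, and let $A$ be the Abel map based at $P$. Let $\Omega=k+O(1/k)$ be the $a$-normalized integral of the second kind, with $b$-periods $2\pi U$. There is a vector $\xi$, determined by the class of $D$, such that $Z$ is the zero set of $\vartheta(x)=\theta(\xi+xU)$ and
$$
\begin{aligned}
\Psi&=c_1(z)\,\frac{\theta(\xi+xU+A(z))}{\vartheta(x)}\,e^{ix\Omega(z)},\qquad
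\Phi=c_2(w)\,\frac{\theta(\xi+xU-A(w))}{\vartheta(x)}\,e^{-ix\Omega(w)},\\
\omega&=c_3(z,w)\,\frac{\theta(\xi+xU+A(z)-A(w))}{\vartheta(x)}\,e^{ix(\Omega(z)-\Omega(w))}.
\end{aligned}\tag{2}
$$
The multivalued meromorphic factors $c_j$ do not depend on $x$. For *every* $\xi'\in\mathbb C^g$, the function $x\mapsto\theta(\xi'+xU)$ is not identically zero [SW, Prop. 8.6 and §9].

Let $\alpha$ be a nonconstant meromorphic function on $\Gamma$ with its only pole at $P$. There are differential operators in $x$ with
$$L_\alpha\Psi=\alpha\Psi,\qquad L'_\alpha\Phi=\alpha\Phi.$$
The coefficients of $L_\alpha$ are differential polynomials in the Taylor coefficients of $e^{-ikx}\Psi$ at $P$ [K1].

### Test functions

A formal Laurent series $f$ at $a\in Z$ is *admissible* if $\operatorname{Res}_a f\,\Phi(\cdot,w)=0$ for all $w$. A series $h$ is *co-admissible* if $\operatorname{Res}_a\Psi(\cdot,z)\,h=0$ for all $z$. By (1), $\Psi$ is admissible and $\Phi$ is co-admissible.

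Let $\mathcal D$ consist of the smooth functions $f$ on $\mathbb R\setminus Z$ with bounded support such that, at each real $a\in Z$, some $(x-a)^lf$ is smooth and the Laurent series of $f$ is admissible. Define $\mathcal D^*$ in the same way with co-admissible series. For Schrödinger operators this is the class of [GN2]; see §8.

Put $\langle f,h\rangle=\int fh\,dx$, where a singular term $(x-a)^{-j}$ is read as $(x-a+i0)^{-j}$. When the residues vanish, $-i0$ gives the same value. Define
$$\hat f(w)=\langle f,\Phi(\cdot,w)\rangle,\qquad \check h(z)=\langle\Psi(\cdot,z),h\rangle.$$
Thus $\hat f$ is a 1-form and $\check h$ is a function.

### The norm

Fix $0<\varepsilon\le1$. By Lemma 1(a) below and the pigeonhole principle, for every sufficiently small $\delta<\varepsilon/100$ there are $t_n\in[n,n+\frac12]$ and $y_n\in[\varepsilon/4,\varepsilon/2]$, $n\in\mathbb Z$, such that
$$|\operatorname{Re}a-t_n|>4\delta,\quad \big||\operatorname{Im}a|-y_n\big|>4\delta\qquad(a\in Z,\ |a-n|\le10).\tag{3}$$
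Put $J_n=[t_n-\delta,t_n+\delta]$. Take a smooth nondecreasing $\chi$, equal to $0$ for $x\le-\delta$ and to $1$ for $x\ge\delta$. The functions $\chi_n(x)=\chi(x-t_n)-\chi(x-t_{n+1})$ form a partition of unity and are locally constant near the real points of $Z$. Put
$$Q_n=\{|\operatorname{Re}x-n|<3,\ |\operatorname{Im}x|<\varepsilon\},\qquad Q_n^\delta=\{x\in Q_n:\operatorname{dist}(x,Z)>\delta\}.$$

For $n,m\in\mathbb Z$, let $\mathcal P^*_{nm}$ be the set of meromorphic functions $h$ on $Q_n$ that are holomorphic off $Z$, co-admissible at each point of $Z\cap Q_n$, and satisfy $\iint_{Q_n^\delta}|h(x)e^{imx}|^2\le1$. For $f\in\mathcal D$ define
$$M_{nm}(f)=\sup_{h\in\mathcal P^*_{nm}}|\langle\chi_nf,h\rangle|,\qquad \|f\|^2=\sum_{n,m}M_{nm}(f)^2.\tag{4}$$
This uses only the local conditions at the poles in a thin strip. Define $\mathcal P_{nm}$ and $\|\cdot\|_*$ on $\mathcal D^*$ symmetrically, using admissible functions and $e^{-imx}$.

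### The spaces on the contour

Near $z_0\in\kappa$ choose a coordinate $\zeta$ with $p=p(z_0)+\zeta^r$. Here $r>1$ exactly at critical points. A *star* is a set $S=\{|\zeta|\le\rho,\ \zeta^r\in\mathbb R\}$, where $\{|\zeta|\le2\rho\}$ is a coordinate disc missing $\operatorname{supp}D\cup\{P\}$. A measurable function on $S$ has a unique decomposition
$$\psi=\sum_{j=0}^{r-1}\zeta^j\psi_j(s),\quad s=\zeta^r.\qquad\text{Put}\quad \|\psi\|_S^2=\sum_j\int_{-\rho^r}^{\rho^r}|\psi_j|^2ds .$$

Fix disjoint stars $S$ around the critical points, and let $\kappa'$ be the rest of $\kappa$. Define Hilbert spaces $\mathcal K^0$ of functions and $\mathcal K^1$ of 1-forms on $\kappa$ by
$$\|\psi\|^2=\int_{\kappa'}|\psi|^2dp+\sum_S\|\psi\|_S^2,\qquad
\|\phi\|^2=\int_{\kappa'}\Big|\frac{\phi}{dp}\Big|^2dp+\sum_S\Big\|\frac{\phi}{d\zeta}\Big\|_S^2.$$
Without critical points these are ordinary $L^2$ spaces. Shrinking the stars gives equivalent norms. Multiplication by a function that is holomorphic near $\kappa$ and bounded on $\kappa$ is a bounded operator.

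On a star we integrate by first summing over the $r$ points above each $s$. For $\phi=\sum\zeta^i\phi_i(s)\,d\zeta$ this gives
$$\int_S\phi\psi=\sum_{i+j=r-1}\int\phi_i\psi_j\,ds.$$
Hence the pairing $\int_\kappa\phi\psi$ identifies $\mathcal K^0$ with the dual of $\mathcal K^1$.

### Results

**Theorem 1.** Formula (4) defines an inner-product norm on $\mathcal D$. Let $\mathcal H$ be the completion. The map $f\mapsto\hat f$ extends to a bounded, boundedly invertible operator $\mathcal F$ from $\mathcal H$ onto $\mathcal K^1$. For $f\in\mathcal D$, $h\in\mathcal D^*$ and $x\in\mathbb R\setminus Z$,
$$f(x)=\frac1{2\pi}\int_\kappa\hat f\,\Psi(x,\cdot),\qquad \langle f,h\rangle=\frac1{2\pi}\int_\kappa\hat f\,\check h.\tag{5}$$
Different choices in (4) give equivalent norms. If $\operatorname{dist}(Z,\mathbb R)>0$, then $\mathcal H=L^2(\mathbb R)$.

**Theorem 2.** The operator $L_\alpha$ preserves $\mathcal D$. Its closure in $\mathcal H$ is $\mathcal F^{-1}M_\alpha\mathcal F$, where $M_\alpha$ is multiplication by $\alpha$ on its maximal domain in $\mathcal K^1$. Its spectrum is $\alpha(\kappa)$. It is similar to a normal operator if and only if $\alpha$ is a holomorphic function of $p$ near every critical point.

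Following [GN1], call the data *real* if there is an antiholomorphic involution $\tau$ with $\tau P=P$, $k\circ\tau=\bar k$ and $D+\tau D\sim K_\Gamma+2P$, where $K_\Gamma$ is the canonical class. Let $d\mu=(1+O(1/k))\,dk$ be the differential with divisor $D+\tau D-2P$. Uniqueness gives
$$\overline{\tau^*dp}=dp,\qquad\overline{\tau^*d\mu}=d\mu,\qquad\Phi(x,z)=\overline{\Psi(\bar x,\tau z)}\,d\mu(z).\tag{6}$$
So complex conjugation maps $\mathcal D$ onto $\mathcal D^*$. The Grinevich–Novikov product is $[f_1,f_2]=\langle f_1,\bar f_2\rangle$.

Let $m_c$ be the dimension of the space of principal parts of admissible series at $c\in Z$. For real $a<b$ outside $Z$, put
$$N(a,b)=\sum_{c\in Z\cap(a,b)}m_c,$$
and let $\mathcal D(a,b)$ consist of the test functions supported in $(a,b)$.

**Theorem 3.** For real data, $(\mathcal H,[\cdot,\cdot])$ is a Krein space. The map $f\mapsto\hat f/d\mu$ is an isometric isomorphism onto $\mathcal K^0$ with the product $\frac1{2\pi}\int_\kappa v_1\,\overline{v_2\circ\tau}\,d\mu$. If $\overline{\alpha\circ\tau}=\alpha$, the closure of $L_\alpha$ is self-adjoint in this Krein space. The closure of $\mathcal D(a,b)$ is a Pontryagin space with exactly $N(a,b)$ negative squares.

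**Theorem 4.** For real data, orient the fixed-point set $F$ of $\tau$ by $d\mu>0$. Then, uniformly in $a$ and $b$,
$$N(a,b)=\nu\,(b-a)+O(1),\qquad \nu=-\frac1{4\pi}\oint_Fdp .$$
The cycle $F$ is pushed off $P$, where $dp$ has no residue.

In the periodic case it follows that a period of length $T$ carries exactly $\nu T$ negative squares.

## 3. Uniform bounds and inversion

**Lemma 1.** (a) The number of points of $Z$ in the disc $|x-t|\le10$ is bounded uniformly in $t\in\mathbb R$.

(b) Fix $\delta>0$. Let $|\operatorname{Im}x|\le1$, $\operatorname{dist}(x,Z)\ge\delta$ and $t=\operatorname{Re}x$. The following hold uniformly in $x$.

- The functions $e^{-ikx}\Psi$ and $e^{ikx}\Phi/dk$ are bounded for $|k|\ge R$.
- Locally uniformly in $z,w\notin\operatorname{supp}D\cup\{P\}$, with $z\ne w$ in the last bound,
$$|\Psi|\le Ce^{-t\operatorname{Im}p(z)},\quad|\Phi|\le Ce^{t\operatorname{Im}p(w)},\quad|\omega|\le Ce^{-t\operatorname{Im}(p(z)-p(w))}.$$
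- For fixed $z$ and $w$ near $P$, $|e^{ikx}\omega/dk|\le C|k|^{-1}e^{-t\operatorname{Im}p(z)}$, where $k=k(w)$.

*Proof.* Write $U=U'+BU''$ with $U',U''$ real. Comparing periods gives $p=\Omega-2\pi U''\cdot A$. Put $\xi_t=\xi+\{tU'\}+B\{tU''\}$, where braces denote fractional parts. Quasi-periodicity of $\theta$ gives
$$\frac{\theta(\xi+(t+y)U+A)}{\theta(\xi+(t+y)U)}e^{i(t+y)\Omega}
=e^{itp}\,e^{2\pi i\{tU''\}\cdot A}\,\frac{\theta(\xi_t+yU+A)}{\theta(\xi_t+yU)}e^{iy\Omega}.$$
The same holds with $(A,\Omega,p)$ replaced by their negatives, or by their differences at $z$ and $w$.

The vectors $\xi_t$ lie in a compact set, and no limit of the functions $y\mapsto\theta(\xi_t+yU)$ vanishes identically. Hurwitz's theorem therefore gives (a). It also gives a positive lower bound for $|\theta(\xi_t+yU)|$ when $|y|\le1$ and $\operatorname{dist}(t+y,Z)\ge\delta$. Now (b) follows from (2). ∎

The next lemma uses the contour-shifting idea of [K2, GN1].

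**Lemma 2.** Let $f\in\mathcal D(a,b)$.

(a) For every $l$ and $|k|\ge R$, $|\hat f/dk|\le C_l|k|^{-l}\max(e^{a\operatorname{Im}k},e^{b\operatorname{Im}k})$.

(b) The formulas (5) hold, and $\vartheta f$ is smooth.

(c) At every point of $Z$, the product of an admissible and a co-admissible series has zero residue.

The analogues of (a) and (b) hold for $\mathcal D^*$, with $-k$ in place of $k$ in (a).

*Proof.* (a) Put $W(y,k)=f(y)e^{iky}\Phi(y,k)/dk$. By admissibility we may compute $\int We^{-iky}dy$ passing below the poles when $\operatorname{Re}k\ge0$, and above them otherwise. Keep this convention and integrate by parts $l$ times.

By (2), $\partial_y^lW$ is a finite sum of principal parts plus a smooth function. The coefficients and the smooth part are bounded uniformly in $|k|\ge R$. Integrate the smooth part along $[a,b]$. Integrate the principal parts along the semicircle with diameter $[a,b]$ in the chosen half-plane. On both paths $|e^{-iky}|\le e^{\operatorname{Re}y\operatorname{Im}k}$. This proves (a).

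(b) Fix $x\in\mathbb R\setminus Z$. The forms
$$G_-=\Psi(x,\cdot)\int_{-\infty}^xf\Phi\,dy,\qquad G_+=\Psi(x,\cdot)\int_x^\infty f\Phi\,dy$$
are holomorphic on $\Gamma\setminus P$. The argument of (a) with $l=2$, now with boundary terms at $x$, gives
$$G_\mp=\Big(\pm\frac{if(x)}k+O(k^{-2})\Big)dk\qquad\text{for }\pm\operatorname{Im}k\ge0.$$
Apply Stokes' theorem to $G_-$ on $\{\operatorname{Im}p>0\}$ and to $G_+$ on $\{\operatorname{Im}p<0\}$, each with $\{|k|>\rho\}$ removed. Critical points are only corners of these regions. As $\rho\to\infty$, each of the two integrals over the truncated contour $\kappa$ tends to $\pi f(x)$. Since $G_-+G_+=\hat f\,\Psi$, the first formula in (5) follows.

By (a), the integral $\vartheta f=\frac1{2\pi}\int_\kappa\hat f\,\vartheta\Psi$ converges in $C^\infty(\mathbb R)$. Both $\langle f,h\rangle$ and $\operatorname{Res}_cfh$, for real $c$, are compactly supported distributions applied to $\vartheta f$. So they can be taken under the integral sign. This gives the second formula in (5).

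(c) The last observation proves (c) at real points, by applying it to cut-off truncations of the two series. For a nonreal $c\in Z$, replace $\xi$ by $\xi+cU$. By (2) this translates $x$ by $c$, up to factors independent of $x$. ∎

In particular, each $m_c$ with $c$ real is finite.

## 4. Proof of Theorem 1

**Step 1: $\|\hat f\|\le C\|f\|$ and $\|\check h\|\le C\|h\|_*$.**

Take the fixed critical stars, and cover $\kappa'$ by stars with $r=1$. Near $P$ use $\zeta=k-m$ and $\rho=1$, for integers $|m|\ge R+2$, and assign the frequency $m$ to such a star. Finitely many other stars suffice. Assign frequency $0$ to them and to the critical stars.

Consider a star $S$ of frequency $m$. By Lemma 1,
$$|e^{inp(w)}e^{imx}\Phi(x,w)/d\zeta|\le C\qquad(x\in Q_n^\delta,\ |\zeta(w)|\le2\rho),$$
with $C$ independent of $n$ and $S$. Near $P$, this is because the exponential factors combine to $e^{-i(k-m)(x-n)}e^{imn}$. So a fixed multiple of $e^{inp(w)}\Phi(\cdot,w)/d\zeta$ lies in $\mathcal P^*_{nm}$. Cauchy's inequalities give
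$$e^{inp}\,\widehat{\chi_nf}/d\zeta=\sum_{l\ge0}b_{nl}\zeta^l,\qquad|b_{nl}|\le C(2\rho)^{-l}M_{nm}(f).$$
Summing over $n$,
$$\hat f/d\zeta=\sum_l\zeta^lb_l(s),\qquad b_l(s)=\sum_nb_{nl}e^{-in(p(z_0)+s)}.$$
The number $p(z_0)$ is real. Write $\zeta^l=\zeta^js^q$ with $0\le j<r$. Parseval's identity for Fourier series gives
$$\|\zeta^lb_l\|_S\le C\,2^{-l}\Big(\sum_nM_{nm}(f)^2\Big)^{1/2}.$$
Sum over $l$, square, and sum over the stars. The proof for $h$ is the same.

**Step 2: almost orthogonality.** For $h\in\mathcal P^*_{nm}$ and $\eta\in\mathcal P_{n'm'}$ we claim that
$$|\langle\chi_{n'}\eta,\chi_nh\rangle|\le C(1+|m-m'|)^{-2}.\tag{7}$$
The left side vanishes unless $|n-n'|\le1$.

Suppose $n'=n$. By Lemma 2(c), $\eta h$ has no residues in $Q_n$. Replace the segment $[t_n+\delta,t_{n+1}-\delta]$, on which $\chi_n=1$, by the other three sides of a rectangle of height $y_n$. Take the rectangle above the axis if $m'\ge m$, and below it otherwise. Then $|e^{i(m'-m)x}|\le1$ on the new path.

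By (3), the disc of radius $\delta$ about any point of the path, including $J_n$ and $J_{n+1}$, lies in $Q_n^\delta$. So $\eta e^{-im'x}$, $he^{imx}$ and their first two derivatives are uniformly bounded on the path. Estimating directly if $m=m'$, and integrating by parts twice otherwise, gives (7).

If $|n-n'|=1$, the integrand is supported in a single interval $J_l$. The same estimate applies without deformation.

**Step 3: $\|f\|\le C\|\hat f\|$.**

Choose any $h_{nm}\in\mathcal P^*_{nm}$ and a finitely supported array $c=(c_{nm})$. Put $h=\sum c_{nm}\chi_nh_{nm}\in\mathcal D^*$. By (7) and Young's inequality, $\|h\|_*\le C\|c\|_{\ell^2}$. By (5) and Step 1,
$$\Big|\sum c_{nm}\langle\chi_nf,h_{nm}\rangle\Big|=\frac1{2\pi}\Big|\int_\kappa\hat f\check h\Big|\le C\|\hat f\|\,\|c\|_{\ell^2}.$$
Taking suprema gives $\|f\|\le C\|\hat f\|$, which is finite by Lemma 2(a).

Each $M_{nm}(f)$ is the norm of a bounded functional on an inner-product space, and this functional depends linearly on $f$. So (4) satisfies the parallelogram law. It is definite by Step 1 and (5). Thus $\mathcal F$ is an isomorphism onto a closed subspace $\mathcal R\subset\mathcal K^1$. Every choice in (4) gives a norm equivalent to $\|\hat f\|$. Also $|\langle f,h\rangle|\le C\|f\|\|h\|_*$.

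**Step 4: comparison with $L^2$.** Put $Y=\{x\in\mathbb R:\operatorname{dist}(x,Z)>2\delta\}$. It contains every $J_n$. We claim that
$$\|f\|\le C\|f\|_{L^2}\quad(f\in C_c^\infty(Y)),\qquad\|f\|_{L^2(Y)}\le C\|f\|\quad(f\in\mathcal D).\tag{8}$$

Let $(e_j)$ be an orthonormal basis of the Bergman space of $Q_n^\delta$. On $Y\cap\operatorname{supp}\chi_n$ we have $\sum|e_j|^2\le1/(\pi\delta^2)$. For $f\in C_c^\infty(Y)$,
$$M_{nm}(f)^2\le\sum_j\Big|\int\chi_nf\,e_j\,e^{-imx}dx\Big|^2.$$
The support of $\chi_n$ has length less than $2\pi$. Summing over $m$ therefore gives at most $2\delta^{-2}\|\chi_nf\|_{L^2}^2$. This proves the first inequality, and the same proof applies to $\|\cdot\|_*$. The second follows by pairing $f$ with $h\in C_c^\infty(Y)$.

If $\operatorname{dist}(Z,\mathbb R)>0$, then $Y=\mathbb R$ for small $\delta$, so $\mathcal H=L^2(\mathbb R)$.

**Step 5: surjectivity.** Fix $z\notin\kappa\cup\operatorname{supp}D\cup\{P\}$. The restriction of $\Psi(\cdot,z)$ to the interval between $t_0$ and $t_n$ differs from an element of $\mathcal D$ by an $L^2$ function supported in $J_0\cup J_n$. By (8), its transform belongs to $\mathcal R$. By (1), this transform is a nonzero constant multiple of
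$$\omega(t_n,z,\cdot)-\omega(t_0,z,\cdot).$$
Let $n\to\pm\infty$ according to the sign of $\operatorname{Im}p(z)$. By Lemma 1, the first term tends to zero uniformly on small discs about the critical points, and in $L^2$ on the rest of $\kappa$. So it tends to zero in $\mathcal K^1$, and $\omega(t_0,z,\cdot)\in\mathcal R$.

Suppose $\psi\in\mathcal K^0$ annihilates $\mathcal R$. Then $\int_\kappa\psi(w)\,\omega(t_0,z,w)=0$ for all such $z$. For $z$ near a noncritical point of $\kappa$, this integral is
$$\int_I\frac{\psi(s)\,ds}{s-p(z)}+(\text{a function holomorphic across }\kappa),$$
where $I$ is a small interval in the coordinate $s=p$. The jump formula for Cauchy integrals gives $\psi=0$ almost everywhere. Hence $\mathcal R=\mathcal K^1$. ∎

## 5. Proof of Theorem 2

Write $L=L_\alpha$ and $X_l=\sum_{|n|\le l}\chi_n$.

**Diagonalization.** Differentiating (5) gives $Lf=\frac1{2\pi}\int_\kappa\alpha\hat f\,\Psi$. The right side is admissible, so $L\mathcal D\subset\mathcal D$. Together with the dual formula this gives
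$$\langle Lf,h\rangle=\frac1{2\pi}\int_\kappa\alpha\hat f\check h=\langle f,L'_\alpha h\rangle.$$
Take $h=X_l\Phi(\cdot,w)$ with $l$ large. We obtain $\widehat{Lf}=\alpha\hat f$.

The operator $M_\alpha$ is closed. For $\lambda\notin\alpha(\kappa)$, multiplication by $(\alpha-\lambda)^{-1}$ is a bounded inverse of $M_\alpha-\lambda$. Forms concentrated near noncritical points show that a dense subset of $\alpha(\kappa)$ lies in the spectrum. So the spectrum of $M_\alpha$ is $\alpha(\kappa)$.

**$\mathcal D$ is a core.** Fix $\lambda\notin\alpha(\kappa)$. It suffices to show that $(L-\lambda)\mathcal D$ is dense in $\mathcal H$. For $f\in\mathcal D$ put
$$u(x)=\frac1{2\pi}\int_\kappa\frac{\hat f\,\Psi(x,\cdot)}{\alpha-\lambda}.$$
Then $\vartheta u$ is smooth, $u$ is admissible, and $(L-\lambda)u=f$.

Choose $c>0$ such that $\{|\operatorname{Im}p|\le c\}$ contains no zero of $\alpha-\lambda$ and no point of $\operatorname{supp}D$. By Lemma 2(a) we may move the contour to $\operatorname{Im}p=\pm c$. Lemma 1 and Cauchy's inequalities in $x$ then show that each derivative of $u$ is $O(e^{-c|n|})$ on $J_n$. They also bound the coefficients of $L$ on $\bigcup J_n$.

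For large $l$ we have $X_lu\in\mathcal D$ and
$$(L-\lambda)X_lu=f+(LX_l-X_lL)u.$$
The last term is supported in $J_{-l}\cup J_{l+1}$ and tends to zero in $L^2$. By (8) it tends to zero in $\mathcal H$. This proves density.

**Similarity to a normal operator.** The space $\mathcal K^1$ is an orthogonal sum of scalar $L^2$ spaces. If $\alpha$ is a function of $s=\zeta^r$ on every critical star, then $M_\alpha$ acts on each summand by multiplication. So it is normal.

Conversely, suppose $M_\alpha$ is similar to a normal operator. Put $\Sigma=\alpha(\kappa)\cup\{\infty\}$. Then $\|\varphi(M_\alpha)\|\le C\sup_\Sigma|\varphi|$ for all rational $\varphi$ without poles on $\Sigma$.

On a critical star write $\varphi(\alpha)=\sum_{j<r}\zeta^j\varphi_j(s)$, with $\varphi_j$ holomorphic. Applying $\varphi(M_\alpha)$ to the forms $b(s)\,d\zeta$, $b\in L^2$, shows that $\sup|\varphi_j|\le C\sup_\Sigma|\varphi|$. For $\zeta$ in the star and $\zeta'=e^{2\pi i/r}\zeta$, it follows that
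$$|\varphi(\alpha(\zeta))-\varphi(\alpha(\zeta'))|\le C'|\zeta|\sup_\Sigma|\varphi|.$$
The set $\Sigma$ has zero area. By the Hartogs–Rosenthal theorem such $\varphi$ are dense in $C(\Sigma)$, so the inequality holds for all continuous $\varphi$. This forces $\alpha(\zeta)=\alpha(\zeta')$ whenever $C'|\zeta|<1$. By the identity theorem, $\alpha$ is a holomorphic function of $\zeta^r$. ∎

## 6. Proof of Theorem 3

The following count is due to Grinevich and Novikov [GN2, GN3]. We include a short proof.

**Lemma 3.** The form $[\cdot,\cdot]$ has exactly $N(a,b)$ negative squares on $\mathcal D(a,b)$.

*Proof.* The form is positive on functions without principal parts, a subspace of codimension $N(a,b)$. Let $E$ be a complement. Choose smooth $0\le\rho_j\le1$, each equal to $1$ near $Z\cap(a,b)$, that decrease pointwise to $0$ off this finite set. For $0\ne f\in E$,
$$[\rho_jf,\rho_jf]=[f,f]-\int(1-\rho_j^2)|f|^2dx\ \downarrow\ -\infty.$$
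By monotonicity and compactness of the unit sphere of $E$, the form is negative definite on $\rho_jE$ for large $j$. ∎

Put $v_f=\hat f/d\mu$. By (6), the transform of $\bar f\in\mathcal D^*$ is $\overline{v_f\circ\tau}$. So (5) becomes
$$[f_1,f_2]=\frac1{2\pi}\int_\kappa v_{f_1}\,\overline{v_{f_2}\circ\tau}\,d\mu.\tag{9}$$

The form $d\mu$ has no zeros or poles on $\kappa$, and $d\mu/dp\to1$ at $P$. Hence multiplication by $d\mu$ is an isomorphism $\mathcal K^0\to\mathcal K^1$. The involution $\tau$ maps stars to stars, with $\overline{\zeta\circ\tau}$ as coordinate. Hence $v\mapsto\overline{v\circ\tau}$ is a bounded antilinear involution of $\mathcal K^0$.

Since $\mathcal K^0$ and $\mathcal K^1$ are dual, the Hermitian form in (9) has a bounded, boundedly invertible Gram operator on $\mathcal K^0$. With Theorem 1, this proves the first two assertions.

If $\overline{\alpha\circ\tau}=\alpha$, then $M_\alpha$ is symmetric for this form. As $\alpha(\kappa)$ has zero area, some pair $\lambda,\bar\lambda$ lies in the resolvent set. A densely defined symmetric operator with this property is self-adjoint.

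It remains to treat the closure of $\mathcal D(a,b)$. First let $(a,b)=(t_m,t_n)$ and $X=\chi_m+\dots+\chi_{n-1}$. The proof of Step 1 in §4, applied to this partial sum, gives $\|\widehat{Xf}\|\le C\|f\|$. So multiplication by $X$ is bounded on $\mathcal H$.

Take $0\le\rho_j\le1$ in $C_c^\infty(a,b)$, equal to $1$ on $[a+\delta/j,b-\delta/j]$. The functions $\rho_j-X$ are supported in $J_m\cup J_n$. By (8), multiplication by $\rho_j$ converges strongly to a bounded $[\cdot,\cdot]$-symmetric projection onto the closure of $\mathcal D(a,b)$. This closure is therefore a Krein space. By Lemma 3 it is a Pontryagin space of index $N(a,b)$.

A general interval $[a,b]$ lies in some $(t_m,t_n)$. The spaces $\mathcal D(t_m,a)$, $\mathcal D(a,b)$ and $\mathcal D(b,t_n)$ are mutually orthogonal. Their sum is dense in $\mathcal D(t_m,t_n)$, by (8) for an equivalent norm with smaller $\delta$. So the closure of $\mathcal D(a,b)$ is a nondegenerate closed subspace of a Pontryagin space, and hence is itself a Pontryagin space. Lemma 3 gives its index. ∎

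## 7. Proof of Theorem 4

Put $T=b-a$. In the periodic case, [GN1] diagonalizes the product on a level set of the Bloch multiplier $e^{iTp}$. In general this function is multivalued. We correct it by a factor of bounded degree and use a sampling formula of de Branges type.

**Step 1: a substitute for the multiplier.** Apply (J) to a disc $O$ whose closure misses $F$. For each divisor in (J), let $\varpi$ be the differential of the third kind with that residue divisor and purely imaginary periods. These differentials are uniformly bounded near $F$.

Degree-zero classes correspond bijectively to unitary characters of $\pi_1(\Gamma)$, through the monodromy of $\exp\int\varpi$. The monodromy of $e^{iTp/2}$ is unitary. So we can choose $\varpi$ such that $\beta_0=\exp(iTp/2+\int\varpi)$ is single-valued. Put
$$\beta=c_0\,\beta_0/\overline{\beta_0\circ\tau}\quad(|c_0|=1),\qquad dq=-i\,d\log\beta.$$
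Then $\overline{\beta\circ\tau}=1/\beta$, and $\beta$ has $d_\beta\le2d$ poles, none on $F$. Near $P$ we have $\beta=e^{iq}$, where $q-Tk$ is holomorphic and $q$ is real for real $k$. Uniformly in $T$,
$$\oint_Fdq=T\oint_Fdp+O(1).\tag{10}$$

Choose $c_0$ so that $\Lambda=\{\beta=1\}$ avoids the zeros of $dq$ and the supports of $D$ and $\tau D$. The set $\Lambda$ is $\tau$-invariant. All but finitely many of its points lie on $F$ near $P$, where $dq/d\mu>0$. Put
$$n_-=\#\{z\in\Lambda\cap F:dq/d\mu<0\}+\tfrac12\#(\Lambda\setminus F).$$

**Step 2: $N(a,b)\le n_-$.** Let $f\in\mathcal D(a,b)$. The form $G=v_f\,\overline{v_f\circ\tau}\,d\mu$ is holomorphic on $\Gamma\setminus P$. By Lemma 2(a), $|G/dk|\le C|k|^{-2}e^{T|\operatorname{Im}k|}$.

Take $c>R$ large. Then $G\beta/(1-\beta)$ is holomorphic and $O(k^{-2})\,dk$ for $\operatorname{Im}k\ge c$. The same is true of $G/(1-\beta)$ for $\operatorname{Im}k\le-c$. Hence
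$$\int_\kappa G=\int_{\operatorname{Im}k=c}G=\int_{\operatorname{Im}k=c}\frac G{1-\beta},\qquad\int_{\operatorname{Im}k=-c}\frac G{1-\beta}=0.$$
Apply the residue theorem on $\{|\operatorname{Im}p|\le c\}$, truncated by vertical segments through distant points where $\beta=-1$. With (9) this gives
$$[f,f]=\sum_{z\in\Lambda}v_f(z)\,\overline{v_f(\tau z)}\,\frac{d\mu}{dq}(z).$$
A fixed point of $\tau$ contributes one square, with the sign of $dq/d\mu$. A pair $z\ne\tau z$ contributes one square of each sign. Lemma 3 now gives $N(a,b)\le n_-$.

**Step 3: $N(a,b)\ge n_--(g+2d+1)$.** For $w\in\Lambda$ put
$$\Delta(z,w)=\omega(b,z,w)-\beta(z)\,\omega(a,z,w).$$
The pole at $z=w$ cancels. As a function of $z$, $\Delta$ has divisor at least $-D-(\beta)_\infty$ off $P$, where $(\beta)_\infty$ is the polar divisor. Also $e^{-ikb}\Delta$ is holomorphic at $P$. Such functions are the sections of a line bundle of degree $g+d_\beta$. So they lie in a space of dimension at most $g+2d+1$ that does not depend on $w$.

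By (1),
$$\int_a^b\Psi(x,z)\Phi(x,w)\,dx=i\Delta(z,w)+i(\beta(z)-1)\,\omega(a,z,w).$$
For $z\in\Lambda$, the last term is $0$ if $z\ne w$, and its limit at $z=w$ is $dq(w)$.

Let $\Lambda'\subset\Lambda$ be a finite set containing all points counted in $n_-$. By (6), the Hermitian matrix
$$\Big(\int_a^b\Psi(x,z)\overline{\Psi(x,w)}\,dx\Big)_{z,w\in\Lambda'}$$
differs from $\big(\delta_{z,\tau w}\frac{dq}{d\mu}(z)\big)$ by a matrix of rank at most $g+2d+1$. The latter matrix has $n_-$ negative eigenvalues. The former has at most $N(a,b)$, because it is nonnegative on combinations without principal parts in $(a,b)$. This proves the inequality.

**Step 4: computing $n_-$.** For a large integer $j$, remove the disc $\{|q|>(2j+1)\pi\}$ around $P$. Let $\Lambda_j$ and $F_j$ be what remains of $\Lambda$ and $F$. Along the boundary, $e^{iq}-1$ winds $2j+1$ times. By the argument principle,
$$\#\Lambda_j=2j+1+d_\beta.$$
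The function $\beta$ maps $F_j$ to the unit circle and both endpoints to $-1$. Computing its degree gives
$$\sum_{z\in\Lambda_j\cap F}\operatorname{sign}\frac{dq}{d\mu}(z)=\frac1{2\pi}\int_{F_j}dq=2j+1+\frac1{2\pi}\oint_Fdq.$$
Subtracting, $2n_-=d_\beta-\frac1{2\pi}\oint_Fdq$. Together with (10) and Steps 2 and 3, this proves the theorem. ∎

## 8. Schrödinger operators

Let $\Gamma$ be the curve $w^2=\prod_{j=0}^{2g}(\lambda-E_j)$ with distinct complex $E_j$. Take $P=\infty$, $k=\sqrt\lambda$ and $\alpha=\lambda$. Then $L=-\partial_x^2+V$, where $V=-2(\log\vartheta)''+\mathrm{const}$ by the Its–Matveev formula. So $Z$ is the set of poles of $V$.

At a pole $a$, with $y=x-a$, we have $V\sim n(n+1)/y^2$ for an integer $n=n_a\ge1$. Every eigenfunction has the form
$$\sum_{j=0}^nc_jy^{2j-n}+O(y^{n+1})\tag{11}$$
([DG]; [GN2, Statements 1 and 2]).

**Corollary.** Let $V$ be any such potential, periodic or not.

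1. The admissible series are exactly the series (11). So $\mathcal H$ depends only on the positions and types $n_a$ of the poles in an arbitrarily thin strip about $\mathbb R$.
2. The closure of $L$ has spectrum $\lambda(\kappa)$, and its similarity class depends only on the $E_j$. It is similar to a normal operator exactly when $dp\ne0$ on $\kappa$.
3. If $V$ is bounded on $\mathbb R$, then $\mathcal H=L^2(\mathbb R)$.
4. For real data, the closure of $L$ is self-adjoint in the Krein space $\mathcal H$, and
$$\sum_{a\in Z\cap(0,T)}\Big\lfloor\frac{n_a+1}2\Big\rfloor=-\frac T{4\pi}\oint_Fdp+O(1).$$

*Proof.* (1) Comparing exponents shows that the space of series (11) is its own annihilator under the residue pairing. By §5, $L'_\lambda$ is the formal transpose of $L$, which is $L$. So this space contains both $\Psi$ and $\Phi$. Hence all its elements are admissible and co-admissible. By Lemma 2(c), every admissible or co-admissible series annihilates this space, and so belongs to it. In particular $m_a=\lfloor(n_a+1)/2\rfloor$.

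(2) The model $(\mathcal K^1,M_\lambda)$ does not involve $D$. Suppose $\lambda$ is a holomorphic function of $p$ near a critical point $z_0$. Then $r\ge2$ divides the order of $\lambda-\lambda(z_0)$. So $z_0$ is a branch point and $r=2$. But $dp$ is odd under the hyperelliptic involution, so $r$ is odd at branch points. This contradiction and Theorem 2 give the claim.

(3) Suppose $a_j\in Z$ and $\operatorname{Im}a_j\to0$. By the compactness used in Lemma 1, a subsequence of $V(\cdot+\operatorname{Re}a_j)$ converges off a discrete set to a meromorphic function with a pole at $0$. This contradicts boundedness on $\mathbb R$. So $\operatorname{dist}(Z,\mathbb R)>0$, and Theorem 1 applies.

(4) This follows from Theorems 3 and 4 and part (1). ∎
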